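\documentclass[letterpaper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the small-time tail expansion for state-dependent jump-diffusions with infinite jump activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second order small-time expansion of $\PP[X_t\geqslant x+y]$, $y>0$, due to Figueroa-L\'opez and Luo, for a jump-diffusion $X$ started at $x$ whose jumps have state-dependent intensity and infinite activity. The proof applies Dynkin's formula to a Gaussian distribution function and absorbs the resulting error. It uses no stochastic flow, time reversal or Markov property, and it works under weaker assumptions. It also corrects two terms of the second order coefficient as printed in the arXiv version of their paper.

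\vspace{0.3cm}
\noindent\textbf{Keywords and phrases}: Small-time expansions; tail probabilities; state-dependent jump intensity; Dynkin's formula; parametrix.
\end{abstract}

\section{Introduction}

Let $X=\{X_t\}_{t\geqslant0}$ be a real-valued jump-diffusion, started at $x$ and governed by the operator
\begin{equation}\label{gen}
Lf(z)=b(z)f'(z)+\frac{\sigma^2(z)}{2}f''(z)+\int_{\R_0}\big[f(z+\gamma(z,r))-f(z)-\one_{\{|r|\leqslant1\}}\gamma(z,r)f'(z)\big]\nu(z,r)\,dr,
\end{equation}
where $\R_0=\R\setminus\{0\}$. In state $z$, marks $r$ arrive at rate $\nu(z,r)dr$ and displace the process by $\gamma(z,r)$. The total rate may be infinite. We are concerned with the expansion
\begin{equation}\label{expansion}
\PP[X_t\geqslant x+y]=tP_1(x,y)+\frac{t^2}{2}P_2(x,y)+o(t^2),\qquad t\to0,\quad y>0.
\end{equation}

Results of this kind rest on the separation of small and big jumps used by L\'eandre \cite{Leandre}. For L\'evy processes, Figueroa-L\'opez and Houdr\'e \cite{FH} obtained expansions of every order. They observed that, with a smooth cutoff, one big jump turns the indicator of a half-line into a smooth function, to which Dynkin's formula applies. Figueroa-L\'opez, Luo and Ouyang \cite{FLO} proved (\ref{expansion}) when $\nu(z,r)$ does not depend on $z$. The general case is the main theorem of Figueroa-L\'opez and Luo \cite[Theorem 6.1]{FL}, whose proof is the only one we know.

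The difficulty is that the process keeps moving after the big jump, with coefficients that depend on where it has landed. In \cite{FL}, the small-jump process is rewritten by a quantile transform as an equation with state-free noise. The new coefficient is shown to be regular, so that the solution is a flow of diffeomorphisms, and an iterated Dynkin formula is applied to the time-reversed flow. The cases of zero, one and two big jumps are then expanded separately.

Our proof needs none of these constructions. Let $\tau$ be the time of the first big jump, and let $e(t,w)$ be the difference between $\PP[X_t\geqslant w,\tau\leqslant t]$ and its first order approximation. Applying Dynkin's formula to a Gaussian distribution function centered at $w$ gives
\[
|e(t,w)-I(t,w)|\leqslant o(1)\sup_{s\leqslant t,\;w'\in\R}|e(s,w')|,
\]
where $I(t,w)$ is a Gaussian average of a source term that is easy to expand, and $I=O(t^2)$ uniformly in $w$. This inequality shows first that $e=O(t^2)$, and then that $e=I+o(t^2)$, which gives (\ref{expansion}). The only tools from stochastic calculus are It\^o's formula, optional stopping and the compensation formula for Poisson random measures.

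The smooth cutoff and the smoothing by one big jump are taken from \cite{FH,FLO,FL}. The Gaussian test function with frozen variance is that of Levi's parametrix method \cite{Friedman}; see Chen, Hu, Xie and Zhang \cite{CHXZ} for its use with jumps. Testing a martingale problem against such a function and absorbing the error is how Bass and Perkins \cite{BP} prove uniqueness. Our contribution is to run that argument in the uniform norm on tail functions, where it yields the expansion directly.

Two terms of $P_2$ are misstated in the arXiv version of \cite{FL}, and the formula printed there is false in general. We prove the theorem with these terms corrected; Remark \ref{rem:correction} locates the two slips and gives an example. All our references to \cite{FL} are to the arXiv version, and we have not compared it with the journal version.

Section \ref{sec:setup} states the assumptions, and Section \ref{sec:notation} introduces the decomposition of the jumps. Section \ref{sec:tail} contains the inequality above, and Section \ref{sec:main} the expansion. The proofs are collected in the Appendix.

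\medskip
\noindent\textbf{General Notation:} $C_b^n$ is the class of bounded functions with bounded continuous derivatives up to order $n$, and $\partial_i$ is the derivative in the $i$-th variable. We write $W^{1,1}$ for the space of absolutely continuous $g:\R\to\R$ with $\|g\|_{1,1}:=\|g\|_{L^1}+\|g'\|_{L^1}<\infty$. Such functions vanish at $\pm\infty$. The letter $C$ denotes a finite constant that depends only on the coefficients, on $x$ and $y$, and on the cutoff fixed in Section \ref{sec:notation}.

\section{Setup and assumptions}\label{sec:setup}

We work under the following conditions.
\begin{enumerate}
\item[(A1)] There is a L\'evy density $h>0$ on $\R_0$ such that $\vartheta(z,r):=\nu(z,r)/h(r)$ takes values in $[0,1]$. For every $\delta>0$, the functions $h$ and $\vartheta$ are $C_b^2$ on $\{|r|>\delta\}$ and $\R\times\{|r|>\delta\}$, respectively. Moreover, $\sup_{z,r}|\partial_1\vartheta(z,r)|<\infty$.
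\item[(A2)] $b,\sigma\in C_b^1(\R)$ and $\inf\sigma>0$.
\item[(A3)] $\gamma\in C^2(\R^2)$ has bounded derivatives of orders one and two, $\gamma(z,0)=0$, and $\inf\partial_2\gamma>0$.
\item[(A4)] $\int_{|r|\leqslant1}r^2\log(1/|r|)\,h(r)\,dr<\infty$.
\end{enumerate}

Let $W$ be a Brownian motion and $p(ds,dr,du)$ an independent Poisson random measure on $\R_+\times\R_0\times(0,1)$ with mean measure $ds\,h(r)dr\,du$, both relative to a common filtration. Let $\bar p$ be the compensated measure. As in \cite{FL}, $X$ is a c\`adl\`ag adapted solution of
\begin{equation}\label{sde}
\begin{aligned}
X_t=x&+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s\\
&+\int_0^t\!\!\iint\gamma(X_{s-},r)\one_{\{u<\vartheta(X_{s-},r)\}}\big(\one_{\{|r|>1\}}\,p+\one_{\{|r|\leqslant1\}}\,\bar p\big)(ds,dr,du).
\end{aligned}
\end{equation}
Everything below holds for every solution, so uniqueness plays no role.

\begin{rem}
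Conditions (S1)--(S4) of \cite{FL} imply (A1)--(A4). Indeed, (S1)--(S3) contain (A1)--(A3), with four bounded derivatives in place of one or two, once $\gamma$ is normalized to be increasing in $r$ as it is there. Condition (S4) gives $h(r)\leqslant C|r|^{-1-\alpha}$ near $0$ for some $\alpha<2$, and hence (A4). We do not need their lower bounds on $h$, $\vartheta$ and $|1+\partial_1\gamma|$, nor their bounds on $h'$, $\partial_2\vartheta$ and $\partial_1^2\vartheta$ near $r=0$. We do use $\inf\sigma>0$ in an essential way. This is assumed in \cite{FL}, although it is not needed for the state-free tail expansion of \cite{FLO}.
\end{rem}

\section{Notation and preliminary results}\label{sec:notation}

Fix $y>0$ and put $q:=x+y$ and $v:=\sigma^2/2$. By (A3), there is a constant $c$ such that
\begin{equation}\label{gammabound}
|\gamma(z,r)|\leqslant c|r|,\qquad|\partial_1\gamma(z,r)|\leqslant c|r|.
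\end{equation}
Fix $\eps\in(0,1)$ with $c\eps\leqslant\min\{1/2,\,y/5\}$, and a smooth $\phi_\eps$ with $\one_{\{|r|\geqslant\eps\}}\leqslant\phi_\eps(r)\leqslant\one_{\{|r|\geqslant\eps/2\}}$. The intensities of the big and the small jumps are $\nu_\eps:=\phi_\eps\nu$ and $\bar\nu_\eps:=(1-\phi_\eps)\nu$. By (A1), $\nu_\eps\in C_b^2(\R^2)$ and
\begin{equation}\label{nubound}
|\partial_1^i\nu_\eps|\leqslant Ch\one_{\{|r|\geqslant\eps/2\}}\quad(i=0,1,2),\qquad|\partial_1^i\bar\nu_\eps|\leqslant Ch\one_{\{|r|\leqslant\eps\}}\quad(i=0,1).
\end{equation}
The operator (\ref{gen}) splits as $L=L_\eps-\lambda+B$, where
\begin{align*}
Bf(z)&:=\int f(z+\gamma(z,r))\nu_\eps(z,r)\,dr,\qquad\lambda(z):=\int\nu_\eps(z,r)\,dr,\\
L_\eps f(z)&:=b_\eps(z)f'(z)+v(z)f''(z)+\int D_rf(z)\,\bar\nu_\eps(z,r)\,dr,\\
D_rf(z)&:=f(z+\gamma(z,r))-f(z)-\gamma(z,r)f'(z),\qquad b_\eps(z):=b(z)-\int_{|r|\leqslant1}\gamma(z,r)\nu_\eps(z,r)\,dr.
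\end{align*}
By (\ref{gammabound}) and (\ref{nubound}), $\lambda\in C_b^2$ and $b_\eps\in C_b^1$.

Let $\gamma^{-1}(z,\cdot)$ be the inverse of $\gamma(z,\cdot)$. Implicit differentiation and (A3) show that $\gamma^{-1}$ has bounded continuous derivatives of orders one and two. The rate of big jumps from $z$ into $[w,\infty)$ is
\begin{equation}\label{T}
T(z,w):=B\one_{[w,\infty)}(z)=\int_{\gamma^{-1}(z,w-z)}^\infty\nu_\eps(z,r)\,dr.
\end{equation}
Differentiating and using (\ref{nubound}), we see that $T\in C_b^2(\R^2)$. Set
\[
\rho(w):=-\partial_2T(x,w)=\nu_\eps\big(x,\gamma^{-1}(x,w-x)\big)\,\partial_2\gamma^{-1}(x,w-x).
\]
Then $0\leqslant\rho\in C_b^1\cap L^1$, and $Bf(x)=\int f\rho$ for every bounded Borel function $f$.

For $|r|\leqslant\eps$, the map $z\mapsto z+\gamma(z,r)$ has derivative at least $1/2$; let $\bar\gamma(\cdot,r)$ be its inverse. The rate at which drift, diffusion and small jumps carry the density $\rho$ across the level $w$ is
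\begin{equation}\label{F}
\begin{aligned}
F(w)&:=b_\eps(w)\rho(w)-(v\rho)'(w)+\int_{|r|\leqslant\eps}j(w,r)\,dr,\\
j(w,r)&:=\int_{\bar\gamma(w,r)}^w\rho(z)\bar\nu_\eps(z,r)\,dz-\gamma(w,r)\rho(w)\bar\nu_\eps(w,r).
\end{aligned}
\end{equation}
The first lemma (proof in Appendix \ref{pf:flux}) makes this precise.

\begin{lem}\label{lem:flux}
The function $F$ is bounded and continuous, and $\int\rho\,L_\eps f=\int f'F$ for all $f\in C_b^2$ with $f'\in W^{1,1}$.
\end{lem}

Let $\tau$ be the first time $s$ at which $p$ has an atom $(s,r,u)$ with $u<\phi_\eps(r)\vartheta(X_{s-},r)$. Such atoms have $|r|\geqslant\eps/2$, so they do not accumulate, and $\tau$ is a stopping time. At time $\tau$ the process jumps by $\gamma(X_{\tau-},r)$. Write
\[
m_t(g):=\E[g(X_t);\,\tau\leqslant t].
\]
The second lemma (proof in Appendix \ref{pf:dynkin}) gives Dynkin's formula on $\{\tau\leqslant t\}$, and shows that the complementary event can be ignored.

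\begin{lem}\label{lem:dynkin}
Let $f_s(z)$ be bounded on $[0,t]\times\R$, with bounded continuous derivatives $\partial_sf_s$, $f_s'$ and $f_s''$. Then
\begin{align}
\E[f_t(X_t)]&=f_0(x)+\int_0^t\E\big[(\partial_s+L)f_s(X_s)\big]ds,\label{dynkin}\\
m_t(f_t)&=\int_0^t\Big\{m_s\big((\partial_s+L_\eps-\lambda)f_s\big)+\E[Bf_s(X_s)]\Big\}ds.\label{dynkinm}
\end{align}
Moreover,
\begin{equation}\label{taubounds}
\PP[\tau\leqslant t]\leqslant Ct,\qquad\PP[X_t\geqslant q,\ \tau>t]\leqslant Ct^3.
\end{equation}
\end{lem}

\section{Tail estimate after the first big jump}\label{sec:tail}

The quantity to be expanded is
\[
e(t,w):=\PP[X_t\geqslant w,\ \tau\leqslant t]-tT(x,w).
\]
Put $\bar e(t):=\sup_{s\leqslant t}\sup_{w\in\R}|e(s,w)|$, which is finite. The source term in the equation for $e$ will be
\begin{equation}\label{R}
R(s,w):=\E[T(X_s,w)]-T(x,w)+sF(w)-m_s\big(\lambda\one_{[w,\infty)}\big).
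\end{equation}
Its behavior for small $s$ is as follows (proof in Appendix \ref{pf:source}).

\begin{lem}\label{lem:source}
We have $|R(s,w)|\leqslant Cs$ for all $s\geqslant0$ and $w\in\R$. As $(s,w)\to(0^+,q)$,
\begin{equation}\label{Q}
\frac{R(s,w)}{s}\longrightarrow Q:=\big(LT(\cdot,q)\big)(x)+F(q)-\int_q^\infty\lambda(z)\rho(z)\,dz.
\end{equation}
\end{lem}

Let $\Phi$ be the standard normal distribution function. For $a\in\R$ and $s>0$, define
\[
U_s^a(z):=\Phi\left(\frac{z-a}{\sigma(a)\sqrt s}\right),\qquad\pi_s^a:=(U_s^a)',\qquad A^a:=L_\eps-v(a)\frac{d^2}{dz^2}.
\]
Since $\partial_sU_s^a=v(a)(U_s^a)''$, the function $A^aU_s^a$ measures how far $U^a$ is from solving $\partial_sU=L_\eps U$. The next lemma (proof in Appendix \ref{pf:gauss}) says that this defect is integrable in time.

\begin{lem}\label{lem:gauss}
There is a decreasing integrable function $\kappa$ on $(0,1]$ such that $A^aU_s^a\in W^{1,1}$ and $\|A^aU_s^a\|_{1,1}\leqslant\kappa(s)$ for all $a\in\R$ and $s\in(0,1]$.
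\end{lem}

Inserting $U^a$ in (\ref{dynkinm}) gives the main estimate (proof in Appendix \ref{pf:key}).

\begin{lem}\label{lem:key}
For all $t\in(0,1)$ and $a\in\R$,
\begin{equation}\label{key}
|e(t,a)-I(t,a)|\leqslant\bar e(t)\int_0^t\kappa(s)\,ds,\qquad\text{where}\quad I(t,a):=\int_0^t\!\!\int R(s,w)\pi_{t-s}^a(w)\,dw\,ds.
\end{equation}
\end{lem}

\section{The second order expansion}\label{sec:main}

To write out the coefficient, let
\[
r_0:=\gamma^{-1}(x,y),\qquad g_1:=(\partial_1-\partial_2)\gamma^{-1}(x,y),\qquad g_2:=(\partial_1-\partial_2)^2\gamma^{-1}(x,y).
\]
Differentiation of (\ref{T}) gives
\begin{align}
\partial_1T(x,q)&=-\nu_\eps(x,r_0)g_1+\int_{r_0}^\infty\partial_1\nu_\eps(x,r)\,dr,\nonumber\\
\partial_1^2T(x,q)&=-2\partial_1\nu_\eps(x,r_0)g_1-\partial_2\nu_\eps(x,r_0)g_1^2-\nu_\eps(x,r_0)g_2+\int_{r_0}^\infty\partial_1^2\nu_\eps(x,r)\,dr,\label{T2}\\
\rho(q)&=\nu_\eps(x,r_0)\,\partial_2\gamma^{-1}(x,y),\nonumber\\
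\rho'(q)&=\partial_2\nu_\eps(x,r_0)\big[\partial_2\gamma^{-1}(x,y)\big]^2+\nu_\eps(x,r_0)\,\partial_2^2\gamma^{-1}(x,y).\nonumber
\end{align}
We can now state the main result (proof in Appendix \ref{pf:main}).

\begin{thrm}\label{thm:main}
Assume {\rm(A1)--(A4)}, which hold in particular under {\rm(S1)--(S4)} of \cite{FL}. For every $x\in\R$ and $y>0$,
\[
\PP[X_t\geqslant x+y]=tP_1(x,y)+\frac{t^2}{2}P_2(x,y)+o(t^2),\qquad t\to0.
\]
For every $\eps\in(0,1)$ with $c\eps\leqslant\min\{1/2,\,y/5\}$, the coefficients are given by
\[
P_1(x,y)=\int_{\{r:\gamma(x,r)\geqslant y\}}\nu_\eps(x,r)\,dr,\qquad P_2(x,y)=Q=\mathcal D_\eps(x,y)+\mathcal J_\eps(x,y),
\]
where $q=x+y$ and
\begin{align*}
\mathcal D_\eps(x,y)&=b_\eps(x)\,\partial_1T(x,q)+\frac{\sigma^2(x)}{2}\,\partial_1^2T(x,q)+\big[b_\eps(q)-\sigma(q)\sigma'(q)\big]\rho(q)-\frac{\sigma^2(q)}{2}\,\rho'(q),\\
\mathcal J_\eps(x,y)&=\int\big[T(x+\gamma(x,r),q)-T(x,q)-\gamma(x,r)\,\partial_1T(x,q)\big]\bar\nu_\eps(x,r)\,dr\\
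&\quad+\int_{|r|\leqslant\eps}\bigg[\int_{\bar\gamma(q,r)}^q\rho(z)\bar\nu_\eps(z,r)\,dz-\gamma(q,r)\rho(q)\bar\nu_\eps(q,r)\bigg]dr\\
&\quad+\int\nu_\eps(x,r_1)\int_{\gamma^{-1}(x+\gamma(x,r_1),\,y-\gamma(x,r_1))}^\infty\nu_\eps\big(x+\gamma(x,r_1),r_2\big)\,dr_2\,dr_1\\
&\quad-\int_{r_0}^\infty\nu_\eps(x,r)\,\lambda(x+\gamma(x,r))\,dr-\lambda(x)\int_{r_0}^\infty\nu_\eps(x,r)\,dr.
\end{align*}
\end{thrm}

\begin{rem}\label{rem:correction}
These formulas agree term by term with those of \cite[Theorem 6.1]{FL}, with two exceptions.
\begin{enumerate}
\item The term $-2\partial_1\nu_\eps(x,r_0)g_1$ of (\ref{T2}) is missing there. It is lost in the computation of $\partial_1^2H_0$ in \cite[Appendix A.4]{FL}, where $H_0$ is a constant multiple of our $T$.
\item In the third line of $\mathcal J_\eps$, \cite{FL} has $\nu_\eps(x,r_2)$ in place of $\nu_\eps(x+\gamma(x,r_1),r_2)$. The intensity of the second big jump must be evaluated at the point reached by the first. The slip occurs in the evaluation of the term $T_{4,2}$ in the same appendix.
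\end{enumerate}
Both discrepancies vanish when $\nu(z,r)$ does not depend on $z$, but they do not cancel in general. Take the model of \cite[Section 8]{FL}, in which $x=0$, $\gamma(z,r)=r$, $h(r)=|r|^{-1-\alpha}$ and $\nu(z,r)=\ell(z)h(r)$ with $\ell(z)=\frac34+\frac1{2\pi}\arctan z$. Let $\phi_\eps$ be even and put $h_\eps:=\phi_\eps h$. Our $P_2$ minus the printed one equals
\[
\sigma^2(0)\ell'(0)h(y)+\ell(0)\int h_\eps(r_1)\big[\ell(r_1)-\ell(0)\big]\int_{y-r_1}^\infty h_\eps(r_2)\,dr_2\,dr_1.
\]
The first term is positive. The second is nonnegative, as one sees by pairing $r_1$ with $-r_1$: the function $\ell-\ell(0)$ is odd and increasing, and the inner integral is nondecreasing in $r_1$.
\end{rem}

\begin{rem}\hfill
\begin{enumerate}
\item The coefficients of an asymptotic expansion are unique, so $P_1$ and $P_2$ do not depend on $\eps$ or $\phi_\eps$. In $P_1$ one may replace $\nu_\eps$ by $\nu$, because $\gamma(x,r)\geqslant y$ forces $|r|>\eps$.
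\item For a L\'evy process, $P_2$ reduces to the second order coefficient found in \cite[Section 3]{FH}.
\item If $\gamma(z,r)=r$ and $\sigma$ is constant, the part of $P_2$ that involves $\sigma$ is
\[
\sigma^2\Big(\partial_1\nu(x,y)-\partial_2\nu(x,y)+\frac12\int_y^\infty\partial_1^2\nu(x,r)\,dr\Big).
\]
The term $\partial_1\nu(x,y)$ comes from the first correction in Remark \ref{rem:correction}.
\end{enumerate}
\end{rem}

\appendix
\section{Proofs}

\subsection{Lemma \ref{lem:flux}}\label{pf:flux}
\begin{proof}
The function $b_\eps\rho-(v\rho)'$ is bounded and continuous. Since $f'$ vanishes at $\pm\infty$, integration by parts gives
\[
\int\rho\,(b_\eps f'+vf'')=\int f'\,\big[b_\eps\rho-(v\rho)'\big].
\]
For the jump part, fix $0<|r|\leqslant\eps$ and put $k:=\rho\,\bar\nu_\eps(\cdot,r)$. Then $k\in L^1$, and $\|k\|_\infty+\|k'\|_\infty\leqslant Ch(r)$ by (\ref{nubound}). Since $z+\gamma(z,r)\geqslant w$ if and only if $z\geqslant\bar\gamma(w,r)$,
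\[
f(z+\gamma(z,r))-f(z)=\int f'(w)\big(\one_{\{z\geqslant\bar\gamma(w,r)\}}-\one_{\{z\geqslant w\}}\big)dw.
\]
Integrating against $k(z)dz$ and subtracting $\int k\,\gamma(\cdot,r)f'$, we obtain
\begin{equation}\label{fluxr}
\int k(z)D_rf(z)\,dz=\int f'(w)j(w,r)\,dw.
\end{equation}
With $z_0:=\bar\gamma(w,r)$ we have $w-z_0=\gamma(z_0,r)$, and therefore
\[
j(w,r)=\int_{z_0}^w\big[k(z)-k(w)\big]dz+k(w)\big[\gamma(z_0,r)-\gamma(w,r)\big].
\]
By (\ref{gammabound}), $|w-z_0|\leqslant c|r|$ and $|j(w,r)|\leqslant c^2r^2(\|k'\|_\infty+\|k\|_\infty)\leqslant Cr^2h(r)$. As $j(\cdot,r)$ is continuous, dominated convergence shows that $F$ is bounded and continuous. It remains to integrate (\ref{fluxr}) in $r$. Fubini's theorem applies because of the bound on $j$ and the bound $|kD_rf|\leqslant c^2\|f''\|_\infty\,\rho\,r^2h(r)$.
\end{proof}

\subsection{Lemma \ref{lem:dynkin}}\label{pf:dynkin}
\begin{proof}
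By It\^o's formula \cite[Theorem 4.4.7]{Applebaum}, the process
\[
f_s(X_s)-f_0(x)-\int_0^s(\partial_{s'}+L)f_{s'}(X_{s'})\,ds',\qquad 0\leqslant s\leqslant t,
\]
is a local martingale. It is bounded, hence a martingale, and (\ref{dynkin}) follows. Stopping it at $t\wedge\tau$ gives
\[
\E[f_t(X_t);\tau>t]+\E[f_\tau(X_\tau);\tau\leqslant t]=f_0(x)+\int_0^t\E\big[(\partial_s+L)f_s(X_s);\tau>s\big]ds.
\]
The compensation formula says that a bounded predictable integrand, vanishing for $|r|<\eps/2$, has the same expected integral over $(0,t]$ against $p$ as against its mean measure. Hence
\begin{align*}
\E[f_\tau(X_\tau);\tau\leqslant t]&=\E\int_0^t\!\!\iint\one_{\{s\leqslant\tau\}}\one_{\{u<\phi_\eps(r)\vartheta(X_{s-},r)\}}f_s\big(X_{s-}+\gamma(X_{s-},r)\big)\,p(ds,dr,du)\\
&=\int_0^t\E[Bf_s(X_s);\tau>s]\,ds.
\end{align*}
Since $L-B=L_\eps-\lambda$, we conclude that
\begin{equation}\label{dynkin0}
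\E[f_t(X_t);\tau>t]=f_0(x)+\int_0^t\E\big[(\partial_s+L_\eps-\lambda)f_s(X_s);\tau>s\big]ds.
\end{equation}
Subtracting (\ref{dynkin0}) from (\ref{dynkin}) gives (\ref{dynkinm}). Taking $f\equiv1$ in (\ref{dynkin0}) gives $\PP[\tau\leqslant t]\leqslant\|\lambda\|_\infty t$.

For the last bound, let $d:=y/5$ and $a\geqslant x+d$. Choose a time-independent $f\in C_b^2$ with $\one_{[a,\infty)}\leqslant f\leqslant\one_{(a-d,\infty)}$. Then $f(x)=0$ and $\lambda f\geqslant0$. The jumps in $L_\eps$ have size at most $c\eps\leqslant d$, so $L_\eps f\leqslant C\one_{[a-2d,\infty)}$. Thus (\ref{dynkin0}) yields
\[
\PP[X_t\geqslant a,\ \tau>t]\leqslant C\int_0^t\PP[X_s\geqslant a-2d,\ \tau>s]\,ds.
\]
Using this successively for $a=x+d$, $a=x+3d$ and $a=x+5d=q$, we get the bounds $Ct$, $Ct^2$ and $Ct^3$.
\end{proof}

\subsection{Lemma \ref{lem:source}}\label{pf:source}
\begin{proof}
Let $S(z,w):=(LT(\cdot,w))(z)$. Since $T\in C_b^2(\R^2)$, the integrand in (\ref{gen}) is continuous in $(z,w)$ and bounded by $C(r^2\wedge1)h(r)$. Hence $S$ is bounded and continuous. By (\ref{dynkin}),
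\[
\frac{\E[T(X_s,w)]-T(x,w)}{s}=\int_0^1\E[S(X_{\beta s},w)]\,d\beta.
\]
This is bounded, and it tends to $S(x,q)$ as $(s,w)\to(0^+,q)$ because $X$ is right-continuous at time $0$. The term $sF(w)$ in (\ref{R}) is covered by Lemma \ref{lem:flux}. The last term is at most $Cs$ in absolute value by (\ref{taubounds}), so only its limit remains to be found.

For $g\in C_b^2$, the function $Bg$ is bounded and continuous. By (\ref{dynkinm}) and (\ref{taubounds}),
\[
\frac{m_s(g)}{s}=O(s)+\int_0^1\E[Bg(X_{\beta s})]\,d\beta\longrightarrow Bg(x)=\int g\rho.
\]
Given $\delta>0$, choose $\psi_\pm\in C_b^2$ with
\[
\one_{[q+2\delta,\infty)}\leqslant\psi_-\leqslant\one_{[w,\infty)}\leqslant\psi_+\leqslant\one_{[q-2\delta,\infty)}\qquad\text{whenever }|w-q|\leqslant\delta.
\]
Taking $g=\lambda\psi_\pm$, we see that every limit point of $m_s(\lambda\one_{[w,\infty)})/s$ lies between $\int_{q+2\delta}^\infty\lambda\rho$ and $\int_{q-2\delta}^\infty\lambda\rho$. Now let $\delta\to0$.
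\end{proof}

\subsection{Lemma \ref{lem:gauss}}\label{pf:gauss}
\begin{proof}
Write $U=U_s^a$, so that
\[
A^aU=b_\eps U'+(v-v(a))U''+\int\bar\nu_\eps(\cdot,r)D_rU\,dr.
\]
As $\sigma$ is bounded above and away from zero, scaling gives
\[
\int|z-a|^i\,|U^{(n)}(z)|\,dz\leqslant Cs^{(i+1-n)/2},\qquad i=0,1,\quad n=1,2,3,
\]
uniformly in $a$. Since $v$ is Lipschitz and $s\leqslant1$, it follows that
\begin{equation}\label{scaling}
\|U'\|_{1,1}\leqslant Cs^{-1/2},\qquad\|U''\|_{1,1}\leqslant Cs^{-1},\qquad\|(v-v(a))U''\|_{1,1}\leqslant Cs^{-1/2}.
\end{equation}
We use two elementary bounds on $W^{1,1}$:
\[
\|kg\|_{1,1}\leqslant(\|k\|_\infty+\|k'\|_\infty)\|g\|_{1,1}\quad\text{if }k\in C_b^1,\qquad\|g\circ\psi\|_{1,1}\leqslant2\|g\|_{1,1}\quad\text{if }\psi\in C^1,\ \psi'\geqslant\tfrac12.
\]
The first bound and (\ref{scaling}) show that the two local terms of $A^aU$ have norm at most $Cs^{-1/2}$.

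For $|r|\leqslant\eps$ and $\beta\in[0,1]$, the map $\psi_\beta(z):=z+\beta\gamma(z,r)$ satisfies $\psi_\beta'\geqslant1/2$. Taylor's formula gives
\[
D_rU=\gamma(\cdot,r)\int_0^1\big(U'\circ\psi_\beta-U'\big)\,d\beta=\gamma(\cdot,r)^2\int_0^1(1-\beta)\,U''\circ\psi_\beta\,d\beta.
\]
Applying the two bounds to each of these expressions, with (\ref{gammabound}), (\ref{nubound}) and (\ref{scaling}), we find
\[
\|\bar\nu_\eps(\cdot,r)D_rU\|_{1,1}\leqslant C\min\{|r|s^{-1/2},\,r^2s^{-1}\}\,h(r).
\]
By Minkowski's inequality we may therefore take
\[
\kappa(s):=Cs^{-1/2}+C\int_{|r|\leqslant\eps}\min\{|r|s^{-1/2},\,r^2s^{-1}\}\,h(r)\,dr.
\]
This function is decreasing. It is integrable by (A4), because
\[
\int_0^1\min\{|r|s^{-1/2},\,r^2s^{-1}\}\,ds=2r^2+2r^2\log(1/|r|).\qedhere
\]
\end{proof}

\subsection{Lemma \ref{lem:key}}\label{pf:key}
\begin{proof}
Put $e_s(g):=m_s(g)-s\int g\rho$, so that $e(s,w)=e_s(\one_{[w,\infty)})$. If $g(z)=\int g'(w)\one_{[w,\infty)}(z)\,dw$ with $g'\in L^1$, then Fubini's theorem gives
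\begin{equation}\label{mix}
\begin{gathered}
e_s(g)=\int g'(w)e(s,w)\,dw,\qquad Bg(z)=\int g'(w)T(z,w)\,dw,\\
m_s(\lambda g)=\int g'(w)\,m_s(\lambda\one_{[w,\infty)})\,dw.
\end{gathered}
\end{equation}
This applies to every $g\in W^{1,1}$ and to every $U_s^a$.

Let $0<\delta<1-t$ and $f_s:=U_{t-s+\delta}^a$. Then $(\partial_s+L_\eps)f_s=A^af_s$. Since $\int f_s\rho=Bf_s(x)$, the product rule gives
\[
t\int f_t\rho=\int_0^t\Big\{Bf_s(x)+s\int\rho\,\partial_sf_s\Big\}ds.
\]
Subtract this from (\ref{dynkinm}), and use $m_s(A^af_s)=e_s(A^af_s)+s\int\rho\,(\partial_s+L_\eps)f_s$. The result is
\begin{align*}
e_t(f_t)&=\int_0^t\Big\{e_s(A^af_s)+s\int\rho\,L_\eps f_s+\E[Bf_s(X_s)]-Bf_s(x)-m_s(\lambda f_s)\Big\}ds\\
&=\int_0^t\Big\{e_s(A^af_s)+\int f_s'(w)R(s,w)\,dw\Big\}ds,
\end{align*}
where the second equality follows from Lemma \ref{lem:flux}, (\ref{mix}) and (\ref{R}). By (\ref{mix}) and Lemma \ref{lem:gauss}, $|e_s(A^af_s)|\leqslant\bar e(t)\kappa(t-s)$. Hence
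\[
\left|\int e(t,w)\pi_\delta^a(w)\,dw-\int_0^t\!\!\int R(s,w)\pi_{t-s+\delta}^a(w)\,dw\,ds\right|\leqslant\bar e(t)\int_0^t\kappa(s)\,ds.
\]

Now let $\delta\to0$. The map $(a,s)\mapsto\pi_s^a$ is continuous from $\R\times(0,\infty)$ into $L^1$, and $R$ is bounded on $[0,t]\times\R$. So the double integral tends to $I(t,a)$, and $I(t,\cdot)$ is continuous. The first integral tends to $e(t,a)$ whenever $\PP[X_t=a]=0$. This proves (\ref{key}) for a dense set of $a$. Since $e(t,\cdot)$ is left-continuous, (\ref{key}) holds for all $a$.
\end{proof}

\subsection{Theorem \ref{thm:main}}\label{pf:main}
\begin{proof}
By Lemma \ref{lem:source}, $|I(t,a)|\leqslant Ct^2$ for all $a$. Let $t<1$ be so small that $\int_0^t\kappa\leqslant1/2$. Taking the supremum in (\ref{key}) over all $a$ and all times up to $t$, we get $\bar e(t)\leqslant Ct^2+\bar e(t)/2$. As $\bar e(t)$ is finite, $\bar e(t)\leqslant2Ct^2$. A second use of (\ref{key}) now gives
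\[
e(t,q)=I(t,q)+o(t^2).
\]
Let $Z$ be a standard normal variable, and substitute $s=\beta t$ in $I(t,q)$. By Lemma \ref{lem:source} and bounded convergence,
\[
\frac{I(t,q)}{t^2}=\int_0^1\beta\,\E\left[\frac{R\big(\beta t,\ q+\sigma(q)\sqrt{(1-\beta)t}\,Z\big)}{\beta t}\right]d\beta\longrightarrow\frac Q2.
\]
Together with (\ref{taubounds}), this yields
\[
\PP[X_t\geqslant q]=tT(x,q)+e(t,q)+O(t^3)=tT(x,q)+\frac{t^2}{2}Q+o(t^2).
\]

Finally, $T(x,q)=P_1(x,y)$ by (\ref{T}). To identify $Q$, insert $L=L_\eps-\lambda+B$ and (\ref{F}) in (\ref{Q}). The local parts of $L_\eps T$ and $F$ add up to $\mathcal D_\eps$. Their integral parts are the first two lines of $\mathcal J_\eps$, and $(BT(\cdot,q))(x)$ is the third line. The last line is $-\int_q^\infty\lambda\rho-\lambda(x)T(x,q)$, since $\int_q^\infty\lambda\rho=B(\lambda\one_{[q,\infty)})(x)$.
\end{proof}

\end{document}
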